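\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbf C}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bu}{\mathbf U}
\newcommand{\ba}{\mathbf A}
\newcommand{\bs}{\mathbf S}
\newcommand{\by}{\mathbf Y}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[BGG reciprocity for Kac--Moody current algebras]{Vertex operators and BGG reciprocity for Kac--Moody current algebras}
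\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generalized Cartan matrix determines a current algebra by generators and relations. It is $\lie g\otimes\bc[t]$ in finite type and a toroidal algebra in untwisted affine type. We prove BGG reciprocity for its graded integrable modules. No assumption is made on the matrix; in particular it need not be symmetrizable.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\lie g$ be a finite--dimensional simple Lie algebra. BGG reciprocity for $\lie g[t]=\lie g\otimes\bc[t]$ says that the projective cover $P(\lambda,r)$ of a graded simple module $V(\lambda,r)$ is filtered by global Weyl modules, and that $W(\mu,s)$ occurs in it as often as $V(\lambda,s)$ occurs in the local Weyl module $W_{\loc}(\mu,r)$. This was proved for $\lie{sl}_2$ in \cite{BCM} and for $\lie{sl}_{n+1}$ by Bennett, Berenstein, Chari, Khoroshkin and Loktev \cite{BBCKL}. Chari and Ion \cite{CI} treated all simple $\lie g$, as well as twisted current algebras. Khoroshkin \cite{Kh} showed that $\bc[t]$ cannot be replaced by another nontrivial graded commutative algebra. Later work gave a Peter--Weyl form of the result \cite{FKM1}, versions for Iwahori and parahoric algebras \cite{FKMO}, \cite{FKM2}, and Kato's version at higher level \cite{Kat}.

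In each of these results the degree zero part of the Lie algebra is finite--dimensional. Here we allow it to be any Kac--Moody algebra $\lie g$. The current algebra $\lie L$ is defined by the relations of Moody, Rao and Yokonuma \cite{MRY}, which present $\lie g[t]$ in finite type and its universal central extension in untwisted affine type. Weyl modules in infinite type have been studied in \cite{CLe}, \cite{RFS} and, for toroidal algebras at level one, in \cite{Ko}. Our main result, Theorem \ref{bgg}, is that BGG reciprocity holds for $\lie L$ \emph{for every generalized Cartan matrix} and every dominant weight. As is usual for Kac--Moody algebras, projective covers are taken in categories where the weights are bounded above. In finite type this loses nothing, and we obtain a new proof of the theorem of \cite{BBCKL} and of its extension to all simple $\lie g$.

The proof begins as in \cite{BBCKL}: a canonical filtration bounds a projective module from above by Weyl modules. In \cite{BBCKL} and \cite{CI} the bound is shown to be sharp by an identity for Macdonald polynomials. In our setting there are no such polynomials, and the character of a projective module is not known in advance. We prove sharpness in three stages. First, we show that all linear forms on a local Weyl module are residues of explicit rational functions. Second, when the matrix is symmetric, we deform these functions to matrix coefficients of a vertex representation of an algebra of Yangian type. The deformed Weyl modules are generically irreducible, and this gives the lower bound. Third, we unfold an arbitrary matrix to an infinite symmetric one. The rational functions show that each global Weyl module embeds in one for the unfolded matrix, with a splitting over the highest weight algebra. This transports the lower bound. Along the way we need, and prove, that global Weyl modules are free over their highest weight algebras. In finite type that is known from \cite{CP}, \cite{BN}, \cite{CL}, \cite{FoL}, \cite{Nao}.

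Several of the tools have a history. The filtration of a space of rational functions by diagonals is due to Feigin and Stoyanovsky \cite{FS}; see \cite{Ge} for its relation to vertex operators and \cite{AK} for its use in bounding fusion products. Our vertex representation is a variant of those in \cite{FJ}, \cite{GRW}, with multiple edges treated as in \cite{Nak}. The proof of irreducibility is a form of the right--negativity argument of \cite{FM}. Unfolding of symmetrizable matrices is classical \cite{Lu}; see also \cite{We}.

Outside finite type the natural surjection $\lie L\to\lie g\otimes\bc[t]$ has a kernel in general. Our theorem concerns $\lie L$. We do not decide whether reciprocity also holds for this quotient.

\section{Preliminaries}

\subsection{} We work over $\bc$ and write $\bz_+$ for the nonnegative integers. Let $I$ be a finite or countable totally ordered set, and let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix with finitely many nonzero entries in each row. Infinite sets are allowed because the proof for finite $I$ passes through them. Put $m_{ij}=-a_{ij}$ for $i\ne j$.

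Fix an abelian group $P$, linearly independent elements $\alpha_i\in P$, and homomorphisms $P\to\bz$, $\mu\mapsto\mu(h_i)$, with $\alpha_j(h_i)=a_{ij}$. We assume that each $\mu$ has $\mu(h_i)=0$ for almost all $i$. For finite $I$ one can take the integral weights of a realization of $A$. Let $Q$ and $Q^+$ be the $\bz$--span and the $\bz_+$--span of the $\alpha_i$, and write $\mu\le\lambda$ if $\lambda-\mu\in Q^+$. Let $P^+$ be the set of $\mu$ with all $\mu(h_i)\ge0$, and put $s_i\mu=\mu-\mu(h_i)\alpha_i$.

\subsection{}\label{defL} The \emph{current algebra} $\lie L=\lie L(A)$ is the Lie algebra with generators $e_{i,k},f_{i,k},h_{i,k}$, where $i\in I$ and $k\in\bz_+$, and relations
\begin{equation}\label{R1}
\begin{gathered}
{}[h_{i,k},h_{j,l}]=0,\qquad [e_{i,k},f_{j,l}]=\delta_{ij}h_{i,k+l},\\
[h_{i,k},e_{j,l}]=a_{ij}e_{j,k+l},\qquad [h_{i,k},f_{j,l}]=-a_{ij}f_{j,k+l},
\end{gathered}
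\end{equation}
\begin{equation}\label{R2}
\begin{gathered}
{}[e_{i,k},e_{i,l}]=0=[f_{i,k},f_{i,l}],\\
(\ad e_{i,0})^{m_{ij}+1}e_{j,l}=0=(\ad f_{i,0})^{m_{ij}+1}f_{j,l}\qquad(i\ne j).
\end{gathered}
\end{equation}
We give $e_{i,k},f_{i,k},h_{i,k}$ the weights $\alpha_i,-\alpha_i,0$ and the degree $k$. The degree zero part $\lie g=\lie L[0]$ is the Kac--Moody algebra given by the Chevalley--Serre relations. The operators $\ad e_{i,0}$ and $\ad f_{i,0}$ are locally nilpotent on $\lie L$. We have $\bu(\lie L)=\bu^-\bu^0\bu^+$, where the three factors are generated by the $f_{i,k}$, the $h_{i,k}$ and the $e_{i,k}$. Let $\sigma$ be the anti--involution which exchanges $e_{i,k}$ with $f_{i,k}$ and fixes $h_{i,k}$. By a \emph{word} we mean a formal product of symbols $f_{i,k}$ with $k\in\bz_+$.

If $A$ is of finite type, the surjection $\lie L\to\lie g[t]$ is an isomorphism. Indeed, the nonzero weights of $\lie L$ lie in $\pm Q^+$ and are permuted by the $s_i$, and the only multiples of $\alpha_i$ among them are $\pm\alpha_i$. So each is conjugate to a simple root, and the map is clearly injective in the weights $\alpha_i$ and $0$. For the identification of $\lie L$ with a toroidal algebra in untwisted affine type see \cite{MRY}, \cite{GRW}, \cite[Section 2]{Ko}.

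\subsection{}\label{auto} A \emph{weight module} is a $P$--graded module $M=\bigoplus M_\mu$ such that $h_{i,0}$ acts on $M_\mu$ by $\mu(h_i)$. It is \emph{integrable} if all $e_{i,0}$ and $f_{i,0}$ act locally nilpotently. In that case its weights are permuted by the $s_i$, and its maximal weights are dominant. These definitions make sense for operators which satisfy only \eqref{R1}.

\begin{lem} On an integrable weight module the relations \eqref{R2} follow from \eqref{R1}.\end{lem}
\begin{proof} The module is a direct sum of finite--dimensional modules for the triple $e_{i,0},h_{i,0},f_{i,0}$. Hence an operator which commutes with $e_{i,0}$ and has negative $\ad h_{i,0}$--weight is zero. By \eqref{R1}, both $[f_{i,k},f_{i,l}]$ and $(\ad f_{i,0})^{m_{ij}+1}f_{j,l}$ are such operators. The other two relations are symmetric to these.\end{proof}

\subsection{}\label{garland} For fixed $i$, the elements $e_{i,k},f_{i,k},h_{i,k}$ satisfy the relations of $\lie{sl}_2[t]$.

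\begin{lem} Let $v$ be a vector in an $\lie L$--module with $e_{i,k}v=0$ for all $k$, $h_{i,0}v=mv$ and $f_{i,0}^{m+1}v=0$. For every $r\in\bz_+$ the series
$$\Big(\sum_{k\ge0}f_{i,k}x^{-k-1}\Big)^r\,x^m\exp\Big(-\sum_{k\ge1}\frac{h_{i,k}}{k}x^{-k}\Big)v$$
contains no negative power of $x$. In particular, if $m=0$ then all $f_{i,k}$ and $h_{i,k}$ kill $v$.\end{lem}
\begin{proof} Garland's identity (\cite{Ga}, see also \cite[Lemma 1.3]{CP}) says that the coefficient of $x^{m-r-s}$ in the series is $(-1)^s\frac{r!}{s!(r+s)!}\,e_{i,1}^sf_{i,0}^{r+s}v$. This vanishes for $r+s>m$.\end{proof}

\subsection{} From now on $\Gamma\subset P$ is a finite union of sets $\gamma-Q^+$. Every weight has only finitely many elements of $\Gamma$ above it. Let $\cI^\Gamma$ be the category of $\bz$--graded integrable weight modules $M=\bigoplus M[r]$ with weights in $\Gamma$, such that all $M[r]_\mu$ are finite--dimensional and $M[r]=0$ for $r\ll0$. Morphisms preserve weight and degree.

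Let $\dot\bu$ be the modified form of $\bu(\lie L)$. It is spanned by elements $X1_\mu$, where the $1_\mu$, $\mu\in P$, are orthogonal idempotents, $h_{i,0}1_\mu=\mu(h_i)1_\mu$, and $X1_\mu=1_{\mu+\gamma}X$ for $X$ of weight $\gamma$. Let $\Gamma^\circ$ be the largest subset of $\Gamma$ stable under all $s_i$, and set
$$\bs^\Gamma=\dot\bu/(1_\nu:\nu\notin\Gamma^\circ),\qquad \bs^\lambda=\bs^{\lambda-Q^+}.$$
These are analogues of Donkin's generalized Schur algebras \cite{D}. They are $\bz_+$--graded and inherit $\sigma$, with $\sigma(1_\mu)=1_\mu$. Since $\Gamma^\circ$ meets each line $\nu+\bz\alpha_i$ in a finite set, the $\bs^\Gamma$--modules $M=\bigoplus1_\mu M$ are exactly the integrable weight modules with weights in $\Gamma$.

\section{The main result}

\subsection{} For $\lambda\in P^+$ let $V(\lambda)$ be the simple $\lie g$--module of highest weight $\lambda$, and let $V(\lambda,r)$ be this module placed in degree $r$. A simple object of $\cI^\Gamma$ lives in one degree and has a maximal weight. So the simple objects are the $V(\lambda,r)$ with $\lambda\in P^+\cap\Gamma$ and $r\in\bz$. Multiplicities are defined by local composition series as in \cite[9.6]{Kac}, or equivalently by
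$$\ch M[r]=\sum_\lambda[M:V(\lambda,r)]\ch V(\lambda).$$
We make no use of complete reducibility over $\lie g$.

\subsection{}\label{weyl} For $\lambda\in P^+$, the \emph{global Weyl module} $W(\lambda)$ is the weight module generated by a vector $w$ of weight $\lambda$ and degree $0$ with relations
$$e_{i,k}w=0,\qquad f_{i,0}^{\lambda(h_i)+1}w=0.$$
The \emph{local Weyl module} $W_{\loc}(\lambda)$ is its quotient by the relations $h_{i,k}w=0$, $k>0$. We write $W(\lambda,r)$ and $W_{\loc}(\lambda,r)$ when $w$ is placed in degree $r$. These modules are integrable, and comparing universal properties gives $W(\lambda)=\bs^\lambda1_\lambda$.

Let $\ba_\lambda$ be the polynomial ring in the coefficients of generic monic polynomials $Z_i(u)$ of degree $\lambda(h_i)$, $i\in I$. We grade it so that the coefficient of $u^{\lambda(h_i)-k}$ has degree $k$. By Lemma \ref{garland} with $r=0$, the rule
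$$Z_i(u)\mapsto u^{\lambda(h_i)}\exp\Big(-\sum_{k\ge1}\frac{h_{i,k}}{k}u^{-k}\Big)1_\lambda$$
defines a surjection $\ba_\lambda\to1_\lambda\bs^\lambda1_\lambda=\bu^01_\lambda$. It sends the $k$-th power sum of the roots of $Z_i$ to $h_{i,k}1_\lambda$. Thus $W(\lambda)$ is a right $\ba_\lambda$--module, and $W_{\loc}(\lambda)=W(\lambda)\otimes_{\ba_\lambda}\bc$. Since $W(\lambda)=\bu^-w\ba_\lambda$, it belongs to $\cI^\Gamma$ when $\lambda\in\Gamma$.

If $M$ has a finite filtration by global Weyl modules, we write $[M:W(\mu,s)]$ for the number of occurrences of $W(\mu,s)$. This number is determined by the graded character of $M$.

\subsection{}\label{proj} Let $\lambda\in P^+\cap\Gamma$. The algebra $E=(1_\lambda\bs^\Gamma1_\lambda)[0]$ is finite--dimensional by the triangular decomposition. The nonzero spaces $V(\mu)_\lambda$, $\mu\in P^+\cap\Gamma$, are pairwise non--isomorphic simple $E$--modules. Choose a primitive idempotent $\epsilon\in E$ which acts by $1$ on the line $V(\lambda)_\lambda$. It kills $V(\mu)$ for $\mu\ne\lambda$. The character of $E$ on $V(\lambda)_\lambda$ is $\sigma$--invariant, so $\sigma(\epsilon)$ has the same properties. Hence
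\begin{equation}\label{mult}
\dim\epsilon M[r]=\dim\sigma(\epsilon)M[r]=[M:V(\lambda,r)],\qquad M\in\cI^\Gamma.
\end{equation}
Let $P^\Gamma(\lambda,r)$ be the module $\bs^\Gamma\epsilon$ with $\epsilon$ placed in degree $r$. Proposition \ref{red1} below shows that it lies in $\cI^\Gamma$. It represents the exact functor $M\mapsto\epsilon M[r]$ and has the local endomorphism ring $\epsilon E\epsilon$. So it is the projective cover of $V(\lambda,r)$ in $\cI^\Gamma$.

\subsection{}\label{bgg} We can now state the reciprocity law.

\begin{thm} Let $A$ be any generalized Cartan matrix, and let $\lambda\in P^+\cap\Gamma$ and $r\in\bz$. Then $P^\Gamma(\lambda,r)$ has a finite filtration by global Weyl modules, and for all $\mu\in P^+\cap\Gamma$ and $s\in\bz$,
$$[P^\Gamma(\lambda,r):W(\mu,s)]=[W_{\loc}(\mu,r):V(\lambda,s)].$$
\end{thm}

\begin{rem} In infinite type a bound $\Gamma$ is needed for projective covers to exist. For instance, in untwisted affine type the character formula of \cite{Ko} shows that $V(\Lambda_0,1)$ occurs in $W_{\loc}(\Lambda_0+n\delta,0)$ for every $n>0$. By the theorem, the weights of $P^\Gamma(\Lambda_0,0)[1]$ are then unbounded as $\Gamma$ grows.\end{rem}

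\subsection{}\label{red1} The theorem rests on two propositions. The first is the upper bound, and is proved in Section \ref{seccan}. Given $\lambda\in P$, number the elements $\mu\ge\lambda$ of $P^+\cap\Gamma$ as $\mu_1,\dots,\mu_N$, in such a way that $\mu_a>\mu_b$ implies $a<b$. Put
$$J_a=\sum_{b\le a}\bs^\Gamma1_{\mu_b}\bs^\Gamma1_\lambda,\qquad 0\le a\le N.$$

\begin{prop} We have $J_N=\bs^\Gamma1_\lambda$. For $\mu=\mu_a$, the rule $Xw\otimes Yw\mapsto X1_\mu\sigma(Y)$ defines a surjection of graded $\lie L$--modules
$$\varphi_a:W(\mu)\otimes_{\ba_\mu}W(\mu)_\lambda\longrightarrow J_a/J_{a-1}.$$
\end{prop}

\subsection{}\label{red2} The second is the lower bound. Its proof occupies Sections \ref{secfun}--\ref{secproof}.

\begin{prop} Let $\lambda\in P^+$.
\begin{enumerate}
\item[(i)] Each weight space of $W(\lambda)$ is a free $\ba_\lambda$--module of finite rank.
\item[(ii)] The map $W(\lambda)\otimes_{\ba_\lambda}W(\lambda)\to\bs^\lambda$, $x\otimes y\mapsto x\sigma(y)$, is injective.
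\end{enumerate}
\end{prop}

\subsection{} We deduce Theorem \ref{bgg}. Let $\mu=\mu_a$. The projection $\bs^\Gamma\to\bs^\mu$ kills $J_{a-1}$, since $\mu_b\not\le\mu$ for $b<a$. Its composite with $\varphi_a$ is injective by Proposition \ref{red2}(ii). Hence $\varphi_a$ is an isomorphism.

Multiplying on the right by $\epsilon$, we obtain a filtration of $P^\Gamma(\lambda,0)$ with quotients
$$J_a\epsilon/J_{a-1}\epsilon\cong W(\mu)\otimes_{\ba_\mu}\sigma(\epsilon)W(\mu).$$
The graded $\ba_\mu$--module $\sigma(\epsilon)W(\mu)$ is a direct summand of $W(\mu)_\lambda$. By Proposition \ref{red2}(i) it is free of finite rank. By \eqref{mult}, the number of its generators of degree $s$ is
$$\dim\sigma(\epsilon)W_{\loc}(\mu)[s]=[W_{\loc}(\mu,0):V(\lambda,s)].$$
This proves the theorem for $r=0$ and $\mu\ge\lambda$. For other $\mu$ both sides vanish, and a shift of degrees gives all $r$.\qed

\subsection{} Suppose that $A$ is of finite type, and let $P(\lambda,r)=\bu(\lie g[t])\otimes_{\bu(\lie g)}V(\lambda,r)$ be the untruncated projective module. Its largest quotient in $\cI^\Gamma$ is $P^\Gamma(\lambda,r)$, which we read as zero if $\lambda\notin\Gamma$. Choose an enumeration $\lambda_0,\lambda_1,\dots$ of $P^+$ which refines $\le$, and let $\Gamma_k=\bigcup_{j\le k}(\lambda_j-Q^+)$. If $\lambda_k\ge\lambda$, the kernel of $P^{\Gamma_k}(\lambda,r)\to P^{\Gamma_{k-1}}(\lambda,r)$ is the first step of the filtration above, taken with $\mu_1=\lambda_k$. Otherwise this kernel is zero. The kernels of the maps $P(\lambda,r)\to P^{\Gamma_k}(\lambda,r)$ intersect in zero, because $P(\lambda,r)$ has finitely many weights in each degree. They therefore filter $P(\lambda,r)$ by global Weyl modules, with the multiplicities of Theorem \ref{bgg}. For $\lie{sl}_{n+1}$ this is the main theorem of \cite{BBCKL}.

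\section{The canonical filtration}\label{seccan}

\subsection{} We prove Proposition \ref{red1}. Write $\bs=\bs^\Gamma$. Suppose that $\nu\ge\lambda$ is a weight of the integrable module $\bs1_\lambda/J_{a-1}$. Then $\nu$ lies below a maximal weight of this module. That weight is dominant, so it is some $\mu_b$, and $b\ge a$ by the definition of $J_{a-1}$.

For $a=N+1$ this shows that $\lambda$ is not a weight of $\bs1_\lambda/J_N$. Hence $J_N=\bs1_\lambda$. For $a\le N$ it shows that $\bs1_\lambda/J_{a-1}$ has no weight greater than $\mu=\mu_a$. So the $\sigma$--stable ideal $K=\sum_{\nu>\mu}\bs1_\nu\bs$ satisfies $K1_\lambda\subset J_{a-1}$.

In $\bar\bs=\bs/K$ the element $1_\mu$ satisfies the defining relations of $W(\mu)$. We get a surjection $W(\mu)\to\bar\bs1_\mu$, and $1_\mu\bar\bs=\sigma(\bar\bs1_\mu)$. Since $\sigma$ is the identity on $\bu^0$, multiplication gives a surjection from $W(\mu)\otimes_{\ba_\mu}W(\mu)_\lambda$ to $\bar\bs1_\mu\bar\bs1_\lambda$. The latter maps onto $J_a/J_{a-1}$.\qed

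\subsection{}\label{span} For each $\mu\in P^+$ choose a set $B_\mu$ of words such that the vectors $bw$, $b\in B_\mu$, form a basis of $W_{\loc}(\mu)$. Let $H_\mu$ be the set of monomials in the $h_{i,k}$ with $1\le k\le\mu(h_i)$. The corresponding monomials in power sums form a basis of $\ba_\mu$. By the graded Nakayama lemma, the $bw$ generate $W(\mu)$ over $\ba_\mu$. Proposition \ref{red1} now gives the following.

\begin{cor} The algebra $\bs^\Gamma$ is spanned by the elements
\begin{equation}\label{cell}
b\,z\,1_\mu\,\sigma(b'),\qquad \mu\in P^+\cap\Gamma,\quad b,b'\in B_\mu,\quad z\in H_\mu.
\end{equation}
\end{cor}

\section{An interlude on rational functions}\label{secfun}

In this section $A$ is arbitrary. We fix $\lambda\in P^+$ and $\beta=\sum\beta_i\alpha_i\in Q^+$, and put $d=\sum\beta_i$.

\subsection{}\label{unfold} For $i\ne j$ and $r,s\ge1$, let $m_{ij}(r,s)$ be the length of the intersection of intervals
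$$[(r-1)m_{ji},\,rm_{ji}]\ \cap\ [(s-1)m_{ij},\,sm_{ij}].$$
Then $m_{ij}(r,s)=m_{ji}(s,r)\in\bz_+$, and
\begin{equation}\label{overlap}
\sum_{r\ge1}m_{ij}(r,s)=m_{ij},\qquad \sum_{r\le k,\ s\le l}m_{ij}(r,s)=\min(km_{ji},\,lm_{ij}).
\end{equation}
Let $\tilde I=I\times\bz_{>0}$, ordered lexicographically. The \emph{unfolding} of $A$ is the matrix $\tilde A$ whose entry at $((i,r),(j,s))$ is $-m_{ij}(r,s)$ if $i\ne j$, and $2\delta_{rs}$ if $i=j$. It is a symmetric generalized Cartan matrix with finitely many nonzero entries in each row. We write $\tilde Q$ for its root lattice.

\subsection{} Take $d$ variables, of which $\beta_i$ have \emph{colour} $i$, and write $i(x)$ for the colour of $x$. Consider rational functions which are symmetric in the variables of each colour, and whose denominators are products of factors $x$ and $x-y$ with $i(x)\ne i(y)$. Let $\cC$ be the space of those which satisfy the following condition.
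\begin{itemize}
\item[($*$)] If any $k\ge1$ variables of colour $i$ are set equal to $x$, the resulting function has a pole of order at most $\lambda(h_i)$ along $x=0$, and of order at most $m_{ij}$ along $x=y$ for each variable $y$ of colour $j\ne i$.
\end{itemize}

A \emph{placement} $\rho$ assigns to each variable $x$ a \emph{row} $\rho(x)\in\bz_{>0}$, and hence an element $\tilde\rho(x)=(i(x),\rho(x))$ of $\tilde I$. Its \emph{content} is $\sum_x\alpha_{\tilde\rho(x)}\in\tilde Q^+$. Put
$$\Phi_\rho=\prod_{\rho(x)=1}x^{-\lambda(h_{i(x)})}\prod_{\{x,y\}:\ \tilde\rho(x)=\tilde\rho(y)}(x-y)^2\prod_{i(x)<i(y)}(x-y)^{-m_{i(x)i(y)}(\rho(x),\rho(y))},$$
where the middle product is over unordered pairs of distinct variables. Let $g$ be a polynomial in indeterminates $p_{(i,r),k}$, with $(i,r)\in\tilde I$ and $k\ge1$. Let $g_\rho$ be its value at $p_{(i,r),k}=\sum_{\tilde\rho(x)=(i,r)}x^k$. For $n\in\tilde Q^+$ set
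$$F_{n,g}=\sum_{\rho\text{ of content }n}g_\rho\Phi_\rho.$$
When several variables of one colour are set equal, only the terms in which they have distinct rows survive. So $F_{n,g}\in\cC$, by the first formula in \eqref{overlap}.

\subsection{}\label{gordon}
\begin{prop} The functions $F_{n,g}$ span $\cC$.\end{prop}
\begin{proof} Let $\pi=(\pi^i)_{i\in I}$, where $\pi^i=(\pi^i_1\ge\pi^i_2\ge\cdots)$ is a partition of $\beta_i$. Divide the variables of colour $i$ into clusters of sizes $\pi^i_a$, and set those in the $a$-th cluster equal to $y_{i,a}$. This turns $F\in\cC$ into a function $F|_\pi$. Fix a total order on the tuples $\pi$ which refines the product of the lexicographic orders. Put
$$\Delta_\pi=\prod_{i,a}y_{i,a}^{-\lambda(h_i)}\prod_{i,\ a<b}(y_{i,a}-y_{i,b})^{2\pi^i_b}\prod_{i<j,\ a,b}(y_{i,a}-y_{j,b})^{-\min(\pi^i_am_{ji},\,\pi^j_bm_{ij})}.$$

Let $F\ne0$, and let $\pi$ be the largest tuple with $F|_\pi\ne0$. We claim that $F|_\pi/\Delta_\pi$ is a polynomial. Specialize the cluster $(i,a)$ first and apply ($*$). This bounds the pole of $F|_\pi$ along $y_{i,a}=0$ by $\lambda(h_i)$, and the pole along $y_{i,a}=y_{j,b}$ by $\pi^j_bm_{ij}$. By symmetry the latter is also bounded by $\pi^i_am_{ji}$.

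Next take two clusters of one colour, of sizes $k\ge l$. Let $G$ be obtained from $F$ by specializing every cluster except the second of these. Call its variables $x_1,\dots,x_l$, and let $y$ be the value of the first. The function $G|_{x_1=y}$ is the specialization of $F$ in which the parts $k,l$ are replaced by $k+1,1,\dots,1$. It vanishes, by the choice of $\pi$. By the symmetry of $F$, its derivative in $y$ is $(k+1)\partial_{x_1}G|_{x_1=y}$, so this vanishes too. Thus $\prod_{c=1}^l(x_c-y)^2$ divides the numerator of $G$. This gives a zero of order $2l$ in $F|_\pi$, and the claim follows. The polynomial $F|_\pi/\Delta_\pi$ is symmetric in clusters of the same colour and size.

Now let $n=\sum n_{i,r}\alpha_{(i,r)}$, where $n_{i,r}$ is the number of parts $\ge r$ in $\pi^i$. Suppose that $\rho$ has content $n$ and that $\Phi_\rho|_\eta\ne0$ for a tuple $\eta$. Each cluster of $\eta$ then meets each row at most once. Hence, for all $i$ and $q$,
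$$\eta^i_1+\dots+\eta^i_q\le\sum_r\min(q,n_{i,r})=\pi^i_1+\dots+\pi^i_q.$$
So $F_{n,g}|_\eta=0$ for $\eta>\pi$. If $\eta=\pi$, equality for all $q$ forces every cluster of size $k$ to occupy the rows $1,\dots,k$. For each such $\rho$ we have $\Phi_\rho|_\pi=\Delta_\pi$, by the second formula in \eqref{overlap}. Therefore $F_{n,g}|_\pi/\Delta_\pi$ is $\prod_{i,a}\pi^i_a!$ times the value of $g$ at
$$p_{(i,r),k}=\sum_{a:\ \pi^i_a\ge r}y_{i,a}^k.$$
These power sums generate the ring of polynomials symmetric in clusters of the same colour and size. So we can choose $g$ with $(F-F_{n,g})|_\eta=0$ for all $\eta\ge\pi$, and conclude by induction on $\pi$.\end{proof}

\subsection{}\label{theta} We now relate $\cC$ to $W_{\loc}(\lambda)$. Fix $i\ne j$ and $r\ge1$, and put $m=m_{ij}$. Define a linear map
$$\Theta:\bc[t_1,\dots,t_r,s]\to\lie L,\qquad t_1^{k_1}\cdots t_r^{k_r}s^l\mapsto(\ad f_{i,k_1})\cdots(\ad f_{i,k_r})f_{j,l}.$$
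Let $\lie a$ be the smallest ideal modulo which $\prod_a(x-t_a)$ divides $(x-s)^m$. It is generated by the coefficients of the negative powers of $x$ in the expansion of $(x-s)^m/\prod_a(x-t_a)$ at $x=\infty$. Expanding in powers of $x-s$ instead, we see that $\lie a$ is also generated by polynomials in the differences $t_a-s$.

\begin{lem} We have $\Theta(\lie a)=0$.\end{lem}
\begin{proof} Let $G$ be one of the first set of generators; it is symmetric in the $t_a$. Lemma \ref{garland}, applied to the vector $f_{j,l}$ of the adjoint module, gives $\Theta(s^lG)=0$ for all $l$. Moreover
$$[h_{i,k},\Theta(G')]=\Theta\big((ms^k-2\textstyle\sum_at_a^k)G'\big)$$
for every $G'$. Hence $\Theta(GG')=0$ whenever $G'$ is symmetric in the $t_a$. Since $\Theta$ is invariant under permutations of the $t_a$, the same holds for all $G'$.\end{proof}

Let $c$ be an indeterminate of degree $1$. For all $k\in\bz$ put
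$$\hat f_{i,k}=\sum_{l\ge0}\binom kl c^{k-l}f_{i,l}\in\lie L((c^{-1})).$$
These elements generate a Lie algebra $\hat{\lie n}$, graded by weight and degree, in which $[\hat f_{i,k},\hat f_{i,l}]=0$. Define $\hat\Theta$ on Laurent polynomials by the formula for $\Theta$, with $\hat f$ in place of $f$. Then
$$\hat\Theta(G)=\Theta\big(G(c+t_1,\dots,c+t_r,c+s)\big),$$
where we expand in $c^{-1}$. As $\lie a$ is generated by polynomials in the differences, $\hat\Theta$ kills the ideal of the Laurent polynomial ring generated by $\lie a$.

The subalgebra $\lie n\subset\hat{\lie n}$ generated by the $\hat f_{i,k}$ with $k\ge0$ consists of polynomials in $c$. Setting $c=0$ gives a homomorphism $\lie n\to\lie L$ with $\hat f_{i,k}\mapsto f_{i,k}$. We may therefore form
$$\hat W=\bu(\hat{\lie n})\otimes_{\bu(\lie n)}W_{\loc}(\lambda).$$
This graded module is generated by $w$. It contains $W_{\loc}(\lambda)$, by the Poincar\'e--Birkhoff--Witt theorem.

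\subsection{}\label{local} Put $f_i(x)=\sum_{k\in\bz}\hat f_{i,k}x^{-k-1}$.

\begin{lem} We have $f_i(x)\hat W\subset\hat W((x))$, so that the powers $f_i(x)^k$ are defined on $\hat W$. For $k\ge1$ and $j\ne i$,
$$x^{\lambda(h_i)}f_i(x)^kw\in\hat W[[x]],\qquad (x-y)^{m_{ij}}\,[f_i(x)^k,f_j(y)]=0.$$
\end{lem}
\begin{proof} Put $m=m_{ij}$. The case $r=1$ of Section \ref{theta} gives $(x-y)^m[f_i(x),f_j(y)]=0$. Suppose that a vector $v$ satisfies $f_i(x)v\in\hat W((x))$ for all $i$, as $w$ does by Lemma \ref{garland}. In $(x-y)^mf_i(x)f_j(y)v$ the powers of both $x$ and $y$ are then bounded below. Multiplying by the expansion of $(x-y)^{-m}$ in powers of $y$, we get $f_i(x)\hat f_{j,l}v\in\hat W((x))$. For $j=i$ the same is clear. This proves the first statement.

Write $f_i(x)=f^++f^-$, where $f^-$ contains the negative powers of $x$. These two series commute. By Lemma \ref{garland}, $x^{\lambda(h_i)}(f^-)^bw$ is a polynomial for every $b$, which gives the first formula. For the second, note that
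\begin{align*}
f_i(x)^kf_j(y)&=\sum_{a+r+b=k}\frac{k!}{a!\,r!\,b!}\,(f^+)^a\,\big((\ad f^-)^rf_j(y)\big)\,(f^-)^b,\\
f_j(y)f_i(x)^k&=\sum_{a+r+b=k}\frac{k!}{a!\,r!\,b!}\,(f^+)^a\,\big((-\ad f^+)^rf_j(y)\big)\,(f^-)^b.
\end{align*}
Let $\delta=\sum_{l\in\bz}s^ly^{-l-1}$. For $r\ge1$ the two middle factors are
$$\hat\Theta\big((x-t_1)^{-1}\cdots(x-t_r)^{-1}\delta\big),$$
expanded at $x=\infty$ and at $x=0$ respectively. We have $(x-y)^m\delta=(x-s)^m\delta$, and $(x-t_1)\cdots(x-t_r)$ divides $(x-s)^m$ modulo $\lie a$. So the two expansions agree after multiplication by $(x-y)^m$.\end{proof}

\subsection{}\label{sep} Let $b=f_{i_1,k_1}\cdots f_{i_d,k_d}$ be a word of weight $-\beta$, and let $F\in\cC$. Number the variables so that $x_a$ has colour $i_a$, and expand $F$ in the region $|x_1|\gg\dots\gg|x_d|$. Let $\langle b,F\rangle$ be the coefficient of $\prod_ax_a^{-k_a-1}$. We extend this pairing linearly in $b$.

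\begin{prop} Let $b$ be a linear combination of words of weight $-\beta$. If $bw\ne0$ in $W_{\loc}(\lambda)$, then $\langle b,F_{n,g}\rangle\ne0$ for some $n$ and $g$. Moreover, $W_{\loc}(\lambda)_{\lambda-\beta}$ is finite--dimensional.\end{prop}
\begin{proof} Choose a homogeneous linear form $\phi$ on $\hat W_{\lambda-\beta}$ with $\phi(bw)\ne0$. Consider the series
$$\phi\big(f_{i_1}(x_1)\cdots f_{i_d}(x_d)w\big)\in\bc((x_1))\cdots((x_d)).$$
Multiply it by $\prod_ax_a^{\lambda(h_{i_a})}\prod_{i_a<i_{a'}}(x_a-x_{a'})^{m_{i_ai_{a'}}}$. By Lemma \ref{local} with $k=1$, the result does not depend on the order of the factors $f_{i_a}(x_a)$. Moving each factor in turn next to $w$, we see that it contains no negative powers. Being homogeneous, it is a polynomial. So the series for the various orders are the expansions of one rational function $F$, symmetric in each colour, and $\langle b,F\rangle=\phi(bw)\ne0$.

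Setting $k$ variables of colour $i$ equal to $x$ replaces $k$ factors by the single factor $f_i(x)^k$. The same argument, with Lemma \ref{local} for this $k$, gives ($*$). Thus $F\in\cC$, and the first statement follows from Proposition \ref{gordon}.

The degrees of the homogeneous elements of $\cC$ are bounded below, and a word of degree $q$ pairs only with functions of degree $-q-d$. So words of large degree kill $w$, which gives the second statement.\end{proof}

\section{A vertex representation}\label{secver}

In this section $A$ is symmetric.

\subsection{}\label{defY} Let $\hbar$ be an indeterminate of degree $1$. Set
$$\kappa_{ii}(z)=z(z+2\hbar),\qquad
\kappa_{ij}(z)=\begin{cases}(z+\hbar)^{-m_{ij}},&i<j,\\(-z-\hbar)^{-m_{ij}},&i>j.\end{cases}$$
Since $A$ is symmetric, we have
\begin{equation}\label{kappa}
\kappa_{ij}(z-2\hbar)=\kappa_{ji}(-z)\qquad\text{for all }i,j.
\end{equation}
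Define $\gamma_{ij}$ and $\theta_{ij}$ by
$$\gamma_{ij}(z)=\frac{\kappa_{ij}(z)}{\kappa_{ij}(z-2\hbar)}=1+2\hbar\,\theta_{ij}(z).$$
Then $\theta_{ij}(z)\in z^{-1}\bc[\hbar][[z^{-1}]]$, and $\theta_{ij}(z)\equiv a_{ij}/z$ modulo $\hbar$.

We define a graded $\bc[\hbar]$--algebra $\by$ with generators $e_{i,k},f_{i,k},h_{i,k}$. Put $h_i(u)=\sum_{k\ge0}h_{i,k}u^{-k-1}$ and $\psi_i(u)=1-2\hbar\,h_i(u)$. Write $f_j[t^l]=f_{j,l}$ and $e_j[t^l]=e_{j,l}$, and extend this notation linearly. The relations of $\by$ are the first line of \eqref{R1}, together with the following identities of series in $u^{-1}$:
\begin{equation}\label{RY}
[h_i(u),f_{j,l}]=-f_j[t^l\theta_{ij}(u-t)]\,\psi_i(u),\qquad
[h_i(u),e_{j,l}]=\psi_i(u)\,e_j[t^l\theta_{ij}(u-t)].
\end{equation}
These are some of the relations of the Yangian; the others will not be needed. As before we have $\by=\by^-\by^0\by^+$ and an anti--involution $\sigma$.

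Define $\bs^\lambda_\hbar$ from $\by$ in the way that $\bs^\lambda$ was defined from $\bu(\lie L)$. Modulo $\hbar$ the relations of $\by$ are exactly \eqref{R1}. Applying Lemma \ref{auto} to the regular module, we get
\begin{equation}\label{limit}
\bs^\lambda_\hbar/\hbar\bs^\lambda_\hbar=\bs^\lambda.
\end{equation}

\subsection{}\label{vertex} Fix $\lambda\in P^+$ and put $R=\ba_\lambda[\hbar]$. For $n=\sum n_i\alpha_i\in Q$, let $\cV_n$ be a copy of the polynomial ring $R[p_{i,k}:i\in I,\ k\ge1]$, with $\deg p_{i,k}=k$. In $\cV_n((u^{-1}))$ define the invertible series
\begin{gather*}
D_i(u)=u^{n_i}\exp\Big(-\sum_{k\ge1}\frac{p_{i,k}}{k}u^{-k}\Big),\qquad
\Pi_i(u)=Z_i(u)\prod_{j\ne i}D_j(u+\hbar)^{m_{ij}},\\
K_i(u)=(-1)^{\sum_{j<i}m_{ij}n_j}\ \frac{D_i(u)D_i(u+2\hbar)}{\Pi_i(u)}.
\end{gather*}
Let $\tau_j^\pm(x):\cV_{n\pm\alpha_j}\to\cV_n[x]$ be the substitution $p_{j,k}\mapsto p_{j,k}\pm x^k$. It multiplies $D_j(u)$ by $(u-x)^{\pm1}$. Hence, expanding in $u^{-1}$,
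\begin{equation}\label{tau}
\tau_j^\pm(x)K_i(u)=\kappa_{ij}(u-x)^{\pm1}K_i(u).
\end{equation}
Put $M_{\lambda-n}=\Hom_R(\cV_n,R)$ and $M=\bigoplus_nM_{\lambda-n}$. Write $\Res_x$ for the coefficient of $x^{-1}$. For $\xi\in M_{\lambda-n}$ define
\begin{align*}
(f_{i,k}\xi)(g)&=\xi\big(\Res_x\,x^kK_i(x)\,\tau_i^+(x)g\big),&&g\in\cV_{n+\alpha_i},\\
(e_{i,k}\xi)(g)&=\xi\big(\Res_x\,x^kK_i(x-2\hbar)^{-1}\,\tau_i^-(x)g\big),&&g\in\cV_{n-\alpha_i},\\
(\psi_i(u)\xi)(g)&=\xi\big(K_i(u)K_i(u-2\hbar)^{-1}g\big),&&g\in\cV_n.
\end{align*}
The series $K_i(u)/K_i(u-2\hbar)$ lies in $1+\hbar u^{-1}\cV_n[[u^{-1}]]$. So the last formula defines operators $h_{i,k}$, and $h_{i,0}$ acts by $(\lambda-n)(h_i)$.

\begin{prop} These formulas make $M$ a $\by$--module.\end{prop}
\begin{proof} The $h_{i,k}$ clearly commute. From \eqref{tau} we get
$$\psi_i(u)f_{j,l}=f_j[t^l\gamma_{ij}(u-t)]\,\psi_i(u),\qquad e_{j,l}\,\psi_i(u)=\psi_i(u)\,e_j[t^l\gamma_{ij}(u-t)].$$
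These give \eqref{RY}, since $M$ has no $\hbar$--torsion. For the remaining relation put
$$\Xi(x,y)=x^ky^l\,K_j(y)K_i(x-2\hbar)^{-1}\,\tau_j^+(y)\tau_i^-(x)g.$$
By \eqref{tau} and \eqref{kappa}, both $(e_{i,k}f_{j,l}\xi)(g)$ and $(f_{j,l}e_{i,k}\xi)(g)$ have the form
$$\xi\big(\Res_x\Res_y\ \Xi(x,y)\,\kappa_{ji}(y-x)^{-1}\big).$$
The last factor is expanded in $x^{-1}$ in the first case and in $y^{-1}$ in the second. If $i\ne j$ it is a polynomial, so the commutator vanishes. If $i=j$ it equals
$$\frac1{2\hbar}\Big(\frac1{x-y-2\hbar}-\frac1{x-y}\Big).$$
The difference of the two expansions is then a difference of two delta functions, and
$$([e_{i,k},f_{i,l}]\xi)(g)=\frac1{2\hbar}\,\xi\big(\Res_y(\Xi(y+2\hbar,y)-\Xi(y,y))\big).$$
Now $\Xi(y+2\hbar,y)$ is a polynomial in $y$, while $\Xi(y,y)=y^{k+l}K_i(y)K_i(y-2\hbar)^{-1}g$. So the right hand side is $(h_{i,k+l}\xi)(g)$.\end{proof}

\subsection{}\label{integ} Let $v\in M_\lambda$ be evaluation at $p_{i,k}=0$. For $n=0$ and $p=0$ we have $K_i=1/Z_i$. Hence
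$$e_{i,k}v=0,\qquad\psi_i(u)v=\frac{Z_i(u-2\hbar)}{Z_i(u)}\,v.$$
In particular, modulo $\hbar$ the element $h_{i,k}$ acts on $v$ by the $k$-th power sum of the roots of $Z_i$.

Let $N(\lambda)$ be the $R$--span of the vectors $bv$, where $b$ runs over all words. It is a $\bz_+$--graded $\by$--submodule of $M$. The ring $\cV_n$ acts on $M_{\lambda-n}$ by the transpose of multiplication, and
\begin{equation}\label{pcomm}
[p_{i,k},f_{j,l}]=\delta_{ij}f_{j,k+l},\qquad[p_{i,k},e_{j,l}]=-\delta_{ij}e_{j,k+l},\qquad p_{i,k}v=0.
\end{equation}
So this action preserves $N(\lambda)$. For $n\in Q^+$ let $\lie b_n\subset\cV_n$ be the ideal generated by the coefficients of the negative powers of $u$ in all the series $D_i(u)$ and $E_i(u)=\Pi_i(u)/D_i(u)$.

\begin{lem} Every element of $N(\lambda)_{\lambda-n}$ vanishes on $\lie b_n$. The module $N(\lambda)$ is integrable.\end{lem}
\begin{proof} The first statement holds for $v$. We show that $f_{i,k}$ preserves it. Work modulo $\lie b_n$, so that all $D_j$ and $E_j$ are polynomials. The map $\tau_i^+(x)$ sends the series $D_j$, $E_j$ attached to $n+\alpha_i$ to polynomials in $u$, with one exception. It sends $E_i$ to $E_i(u)/(u-x)$, whose negative part is $E_i(x)/(u-x)$. Thus $\tau_i^+(x)g$ is divisible by $E_i(x)$ for all $g\in\lie b_{n+\alpha_i}$. Since $K_i(x)=\pm D_i(x+2\hbar)/E_i(x)$, the residue defining $f_{i,k}$ vanishes modulo $\lie b_n$, as required.

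If $n_i>\lambda(h_i)+\sum_{j\ne i}m_{ij}n_j$, the leading term of $E_i(u)$ is a negative power of $u$ with coefficient $1$. Then $\lie b_n=\cV_n$ and $N(\lambda)_{\lambda-n}=0$. So $f_{i,0}$ is locally nilpotent. The same holds for $e_{i,0}$, since the weights are at most $\lambda$.\end{proof}

\subsection{}\label{free} Let $\lie m\subset R$ be the ideal of elements of positive degree. By Lemmas \ref{auto} and \ref{integ} we have surjections of $\lie L$--modules
\begin{equation}\label{surj}
W(\lambda)\to N(\lambda)/\hbar N(\lambda),\qquad W_{\loc}(\lambda)\to N(\lambda)/\lie mN(\lambda),\qquad w\mapsto v.
\end{equation}
The first is $\ba_\lambda$--linear. Let $b=f_{i_1,k_1}\cdots f_{i_d,k_d}$, and let $g$ be a polynomial in the $p_{i,k}$ with complex coefficients. Repeated use of \eqref{tau} gives, modulo $\lie m$,
\begin{equation}\label{coeff}
(bv)(g)\equiv\Res_{x_1}\cdots\Res_{x_d}\ g(x)\prod_ax_a^{k_a-\lambda(h_{i_a})}\prod_{\substack{a<a'\\ i_a=i_{a'}}}(x_a-x_{a'})^2\prod_{i_a<i_{a'}}(x_a-x_{a'})^{-m_{i_ai_{a'}}}.
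\end{equation}
Here $g(x)$ is the value of $g$ at $p_{i,k}=\sum_{i_a=i}x_a^k$, and we expand in $|x_1|\gg\dots\gg|x_d|$.

\begin{prop} The vectors $bv$, $b\in B_\lambda$, form an $R$--basis of $N(\lambda)$. They remain linearly independent, as forms on $\bigoplus_n\cV_n\otimes_R\bc$, under every specialization $R\to\bc$.\end{prop}
\begin{proof} They span $N(\lambda)$ by \eqref{surj} and the graded Nakayama lemma. Since $A$ is symmetric, we have $m_{ij}(r,s)=\delta_{rs}m_{ij}$. So if a placement $\rho$ puts a variable in a row $r\ge2$, then $g_\rho\Phi_\rho$ is polynomial in that variable and pairs to zero with every word. For the placement with all variables in row $1$, the pairing is the right hand side of \eqref{coeff}. By Proposition \ref{sep}, the forms \eqref{coeff} therefore span the dual of each weight space of $W_{\loc}(\lambda)$.

Fix a weight. We can choose homogeneous polynomials $g_{b'}$, indexed by the finitely many $b'\in B_\lambda$ of that weight, with $(bv)(g_{b'})\equiv\delta_{bb'}$ modulo $\lie m$. The determinant of this matrix is homogeneous and congruent to $1$ modulo $\lie m$. So it equals $1$, and both statements follow.\end{proof}

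\subsection{}\label{gram} For words $b,b'$ define $G_{b',b}\in R$ by $1_\lambda\sigma(b')bv=G_{b',b}\,v$. Since $\sigma$ is the identity on $1_\lambda\bs^\lambda_\hbar1_\lambda=\by^01_\lambda$, we have $G_{b',b}=G_{b,b'}$. So $G$ defines a symmetric $R$--bilinear form on $N(\lambda)$, for which distinct weight spaces are orthogonal.

\begin{prop} This form has nonzero determinant on each weight space of $N(\lambda)$.\end{prop}
\begin{proof} Specialize to $\hbar=1$ and $Z_i(u)=u^{\lambda(h_i)}$, and call the resulting module $N_1$. It suffices to show that the form on $N_1$ is nondegenerate. Otherwise a vector of maximal weight in its radical is killed by all $e_{i,k}$, and its weight is $\lambda-n$ with $n\ne0$.

The vectors of this weight killed by all $e_{i,k}$ form a finite--dimensional space. By \eqref{pcomm} it is stable under the $p_{i,k}$, so it contains a common eigenvector $\chi$. By Proposition \ref{free} we may regard $\chi$ as a nonzero linear form on $\cV_n\otimes_R\bc$. Being an eigenvector, it is an algebra homomorphism after scaling. By Lemma \ref{integ}, $\chi$ turns each $D_i(u)$ into a polynomial of degree $n_i$ which divides
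$$\Pi_i(u)=u^{\lambda(h_i)}\prod_{j\ne i}D_j(u+1)^{m_{ij}}.$$
So if $x$ is a root of some $D_i$, then either $x=0$ or $x+1$ is a root of some $D_j$. There are finitely many roots in all, and hence they are nonpositive integers.

Let $x_0$ be the smallest of them, and suppose that it is a root of $D_i$. Then $\Pi_i(x_0-2)\ne0$. So the rational function
$$K_i(x-2)^{-1}=\pm\frac{\Pi_i(x-2)}{D_i(x-2)D_i(x)}$$
has a pole at $x_0$. On the other hand, $\Res_x\,x^kK_i(x-2)^{-1}=(e_{i,k}\chi)(1)=0$ for all $k\ge0$. This says that the function is a polynomial, which is a contradiction.\end{proof}

\section{Proof of Proposition \ref{red2}}\label{secproof}

\subsection{}\label{symm} Assume first that $A$ is symmetric. The vectors $bw$, $b\in B_\lambda$, generate $W(\lambda)$ over $\ba_\lambda$, and there are finitely many of each weight by Proposition \ref{sep}. Their images under the first map in \eqref{surj} are linearly independent over $\ba_\lambda$, by Proposition \ref{free}. This proves (i).

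For (ii) it suffices to show that the elements \eqref{cell}, with $\Gamma=\lambda-Q^+$, are linearly independent in $\bs^\lambda$. Read the same expressions in $\bs^\lambda_\hbar$. By \eqref{limit}, Corollary \ref{span} and the graded Nakayama lemma, they span $\bs^\lambda_\hbar$ over $\bc[\hbar]$. We show that they are linearly independent over $\bc[\hbar]$. They then form a basis of $\bs^\lambda_\hbar$, and hence also of $\bs^\lambda$.

Suppose that there is a nontrivial relation, and let $\mu$ be minimal among the weights which occur in it. Write the terms belonging to $\mu$ as $\sum c_{b,z,b'}\,b\,z\,1_\mu\,\sigma(b')$. By Lemma \ref{integ}, $N(\mu)$ is an $\bs^\lambda_\hbar$--module. All other terms of the relation act on it by zero, since they contain an idempotent $1_{\mu'}$ with $\mu'\not\le\mu$. Let $\bar z\in\ba_\mu[\hbar]$ be the scalar by which $z\in H_\mu$ acts on $v\in N(\mu)$. Applying the relation to $b''v$ gives
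$$\sum_{b,b'}\Big(\sum_zc_{b,z,b'}\,\bar z\Big)G_{b',b''}\ bv=0\qquad\text{for all }b''\in B_\mu.$$
By Propositions \ref{free} and \ref{gram}, each inner sum vanishes. Modulo $\hbar$, the $\bar z$ form a basis of $\ba_\mu$, so they are linearly independent over $\bc[\hbar]$. Thus all $c_{b,z,b'}$ vanish, contrary to the choice of $\mu$.

\subsection{} Now let $A$ be arbitrary, with unfolding $\tilde A$ as in Section \ref{unfold}. Take $\tilde P=\bz\tilde\lambda\oplus\tilde Q$, where $\tilde\lambda(h_{(i,r)})=\delta_{r,1}\lambda(h_i)$. Write $\tilde\bs$ and $\tilde W$ for the algebra $\bs^{\tilde\lambda}$ and the module $W(\tilde\lambda)$ of $\lie L(\tilde A)$. Note that $\ba_{\tilde\lambda}=\ba_\lambda$. By Section \ref{symm}, Proposition \ref{red2} holds for $\tilde W$.

We make every $\tilde\bs$--module into an $\bs^\lambda$--module. Grade it by $P$ through the map $\tilde\lambda\mapsto\lambda$, $\alpha_{(i,r)}\mapsto\alpha_i$, and put
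$$e_{i,k}=\sum_re_{(i,r),k},\qquad f_{i,k}=\sum_rf_{(i,r),k},\qquad h_{i,k}=\sum_rh_{(i,r),k}.$$
These sums are finite on a vector of any weight $\nu\in\tilde P$. Indeed, for almost all $q\in\tilde I$ we have $\nu(h_q)=0$ and $\nu+\alpha_q\not\le\tilde\lambda$, and then Lemma \ref{garland} applies with $m=0$. By \eqref{overlap}, the entries of $\tilde A$ at $((i,r),(j,s))$ sum over $r$ to $a_{ij}$. So the relations \eqref{R1} hold, and $h_{i,0}$ acts according to the grading. The operators $f_{(i,r),0}$, $r\ge1$, commute and are locally nilpotent, and almost all of them kill a given vector. Hence $f_{i,0}$ is locally nilpotent, and so is $e_{i,0}$. Lemma \ref{auto} now gives \eqref{R2}. The weights are at most $\lambda$, and $1_\lambda$ acts as $1_{\tilde\lambda}$.

\subsection{} In particular we obtain a map of $\lie L$--modules
$$\iota:W(\lambda)\to\tilde W,\qquad 1_\lambda\mapsto1_{\tilde\lambda}.$$
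It is $\ba_\lambda$--linear, since $h_{(i,r),k}1_{\tilde\lambda}=0$ for $r\ge2$.

We claim that the induced map $W_{\loc}(\lambda)\to W_{\loc}(\tilde\lambda)$ is injective. For $n\in\tilde Q^+$ and a polynomial $g$, formulas \eqref{surj} and \eqref{coeff}, applied to $\tilde A$, give a linear form on $W_{\loc}(\tilde\lambda)$ supported in weight $\tilde\lambda-n$. A word $b$ for $A$ acts as the sum of the words for $\tilde A$ obtained by assigning a row to each letter. So the value of this form on the image of $bw$ is exactly $\langle b,F_{n,g}\rangle$. The claim now follows from Proposition \ref{sep}.

Thus the homogeneous vectors $\iota(bw)$, $b\in B_\lambda$, are linearly independent in $\tilde W\otimes_{\ba_\lambda}\bc$. They therefore form part of a basis of the graded free $\ba_\lambda$--module $\tilde W$. Since the $bw$ generate $W(\lambda)$, they form a basis of it, and $\iota$ is a split injection of $\ba_\lambda$--modules. Together with the finiteness in Proposition \ref{sep}, this proves (i).

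Finally, suppose that $\sum_ax_a\sigma(y_a)=0$ in $\bs^\lambda$, with $x_a,y_a\in W(\lambda)$. Regard the regular module $\tilde\bs$ as an $\bs^\lambda$--module. For words $b,b'$ the element $b1_\lambda\sigma(b')$ acts on it as left multiplication by $\iota(bw)\sigma(\iota(b'w))$. Hence $\sum_a\iota(x_a)\sigma(\iota(y_a))=0$ in $\tilde\bs$. By (ii) for $\tilde A$, we get $\sum_a\iota(x_a)\otimes\iota(y_a)=0$ in $\tilde W\otimes_{\ba_\lambda}\tilde W$. Since $\iota$ is split, $\sum_ax_a\otimes y_a=0$. This proves (ii), and completes the proof of Theorem \ref{bgg}.\qed

\end{document}
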